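\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}[.]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Slab}{\mathbb S}
\newcommand{\tB}{\widetilde B}
\newcommand{\oM}{\overline M}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
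\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sgn}{sgn}

\title{\normalsize\textbf{A SHORT PROOF OF THE TIGHTNESS DICHOTOMY FOR\\
CRITICAL GAUSSIAN FREE FIELD CLUSTERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang has recently determined when the largest critical cluster of the cable-graph
Gaussian free field, in a ball of a two-dimensional slab, has a volume that is tight on the
scale of its mean. When tightness fails, the limit law is explicit and has an atom of mass
$\frac12$ at zero. We give a short proof of these results for all slab heights and scales.
It rests on a fourth-moment inequality: a single sign cluster carries a definite share of
the spatial average of the field if the $L^1$ and $L^2$ averages of the Green's function
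are comparable, and nearly all of it if they are close. One-arm estimates, cluster
capacities and random interlacements are not needed.
\end{abstract}

\section{Introduction}

In Bernoulli percolation, the volume of the largest cluster in a finite region is always
tight on the scale of its mean. This is the universal tightness theorem of
Hutchcroft~\cite{Hut}. For the Gaussian free field on the cable graph of $\Z^d$,
$3\le d\le5$, tightness at criticality is due to Drewitz, Pr\'evost and
Rodriguez~\cite{DPR} and to Cai and Ding~\cite{CD}. Zhang~\cite{Zha} discovered that it can
fail on the slabs of~\cite{RZ}, which interpolate between dimensions two and three. She
found a sharp criterion for the failure and computed the limit law. The purpose of this
article is to derive both results from classical properties of the field.

\medskip
We work in the setting of~\cite{Zha}. Let $N\ge1$, let $h=h_N\in[1,N]$ be an integer, and
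set $\Slab=\Z^2\times(\Z/h\Z)$. For $x\in\Slab$, let $\|x\|$ be the smallest Euclidean norm
of a preimage of $x$ in $\Z^3$. We put $B(x,r)=\{y\in\Slab:\|y-x\|<r\}$ and $B_r=B(0,r)$.
Let $X$ be the projection to $\Slab$ of the rate-one simple random walk on $\Z^3$, killed at
rate $N^{-2}$. Its Green's function and capacity are denoted by $g$ and $\capa$, and by
$g^r$ and $\capa^r$ if the walk is also killed on leaving $B_r$. The dependence on $N$ and
$h$ is left implicit.

Let $\varphi$ be the Gaussian free field on the associated cable graph, so that
$\E[\varphi_x\varphi_y]=g(x,y)$ for $x,y\in\Slab$. Let $\tB_r$ consist of $B_r$ and the
cables with both endpoints in $B_r$. We write $M_r$ for the largest number of vertices in a
connected component of $\{\varphi\ge0\}\cap\tB_r$, and $\oM_r=M_r/\E[M_r]$.

\subsection{The dichotomy and the limit law}
Fix $\Lambda\in[1,\infty)$. Unless stated otherwise, $1\le r=r_N\le\Lambda N$. Set
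\[
 K_r=\frac{\capa^{2r}(B_r)}{\capa(B_r)}\ge1 .
\]
Following~\cite{Zha}, we say that (Con) holds if $K=\sup_NK_r<\infty$, and that (AntiCon)
holds if $K_r\to\infty$ as $N\to\infty$.

\begin{theorem}[{\cite[Theorem 1.1]{Zha}}]\label{thm:main}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There are $c,C\in(0,\infty)$, depending only on $\Lambda$, such that under
\textup{(Con)}, for all $N\ge1$, $L\ge1$ and $1\le t\le L\,\E[M_r]$,
\begin{equation}\label{eq:tight}
 \P(t^{-1}\le\oM_r\le t)\ge1-CL^{1/3}\,t^{-c/K}.
\end{equation}
\item Under \textup{(AntiCon)},
\begin{align*}
 \lim_{t\to\infty}\liminf_N\P(t^{-1}\le\oM_r\le t)
 &=\lim_{t\to\infty}\limsup_N\P(t^{-1}\le\oM_r\le t)=\tfrac12,\\
 \lim_{t\to\infty}\liminf_N\P(\oM_r<t^{-1})
 &=\lim_{t\to\infty}\limsup_N\P(\oM_r<t^{-1})=\tfrac12 .
\end{align*}
\end{enumerate}
\end{theorem}

The formulation of (i) in~\cite{Zha} is recovered by fixing $L$ with $CL^{1/3}\le L$. The
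bound~\eqref{eq:tight} also makes the dependence on $K$ explicit. Our proof gives in
addition the order of the mean found in~\cite{Zha}: with $g_0=g(0,0)$, uniformly in $N$, $h$
and $r$,
\begin{equation}\label{eq:mean}
 \E[M_r]\asymp v_r,\qquad\text{where}\quad v_r=\frac{|B_r|}{\sqrt{g_0\capa(B_r)}} .
\end{equation}

The limit law comes out of the same argument as (ii). Let $Z$ be a standard Gaussian
variable with distribution function $\Phi$, let $e_1=(1,0,0)$, and define
\[
 \sigma_{N,r}=\sqrt{\frac{g(0,re_1)}{g^r(0,0)}},\qquad
 \vartheta_\sigma(z)=\big(2\Phi(\sigma z)-1\big)_+,\qquad
 \vartheta_\infty(z)=\one\{z>0\}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{Zha}}]\label{thm:limit}
Assume \textup{(AntiCon)} and $r\to\infty$. Then
$\E[M_r]\sim\pi^{-1}|B_r|\arctan\sigma_{N,r}$. If moreover $\sigma_{N,r}\to\sigma$, then
\[
 \frac{M_r}{|B_r|}\xrightarrow{\ d\ }\vartheta_\sigma(Z)\quad\text{if }\sigma\in(0,\infty],
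 \qquad
 \frac{M_r}{\sigma_{N,r}|B_r|}\xrightarrow{\ d\ }\sqrt{\tfrac2\pi}\,Z_+\quad\text{if }\sigma=0 .
\]
\end{theorem}

The volume tail and the scaling relations in~\cite{Zha} also involve the one-arm estimate
of~\cite{RZ}, and we do not revisit them.

\subsection{One cluster carries the average}
We first recall the existing proof and then explain what replaces each part of it.

\medskip\noindent\textbf{The earlier proof.}
In~\cite{Zha}, as in~\cite{DPR}, a large cluster is assembled from smaller ones. Critical
clusters of large capacity are counted using the law of the cluster capacity and a one-arm
bound, and they are then glued together by random interlacements. This is done for a killed
field. The result is transferred to $\varphi$ by a random shift of the level, which is
controlled by a gradient estimate and chaining. Under (AntiCon), the proof also needs a local
uniqueness estimate for surviving interlacement trajectories and a Doob transform of the
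isomorphism theorem.

\medskip\noindent\textbf{The fourth moment.}
We stay at level zero throughout. Given $|\varphi|$, the average $\xi$ of $\varphi$ over $B_r$
is a sum of cluster masses with independent signs. The average of $\varphi^2$ over $B_r$ is a
function of $|\varphi|$, and under (AntiCon) it nearly determines $\xi^2$. A sum with
independent signs can have a nearly deterministic modulus only if one term dominates.
Proposition~\ref{pro:heavy} turns this observation into an inequality. Under (AntiCon), it
shows that there is a single dominant cluster, and the value $\frac12$ in
Theorem~\ref{thm:main} is the probability that this cluster is positive. For the killed
field, the same inequality produces the large cluster needed under (Con).

The expansion of moments over sign clusters goes back to Lupu~\cite{Lup} and
Werner~\cite{Wer1}; see~\cite{ALS} for the planar continuum field and~\cite{CN} for the Ising
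model. The average of $\varphi^2$ is useful because $g^2$ is locally integrable below four
dimensions, which is the classical reason why the renormalised square exists there~\cite{WP}.
We have not found Proposition~\ref{pro:heavy} itself in the literature.

\medskip\noindent\textbf{Staying inside the ball.}
The dominant cluster might be connected only through the exterior of $B_r$. By Dynkin's
isomorphism, weighting the field by $\varphi_x\varphi_y$ adds a random walk path from $x$ to
$y$; see~\cite{Wer2} for a refinement and its uses in percolation. Under (AntiCon), this path
returns to $B_r$ so often that its own trace joins $x$ to $y$ inside $B_r$. As a result, $M_r$
is close to the positive part of $\sum_{x\in B_r}\sgn\varphi_x$. A variance computation, akin
to one in \cite[Section 6]{Zha}, then gives the limit law.

\medskip\noindent\textbf{Lower tightness.}
Here we keep the scheme of \cite[Section 5]{Zha}, which combines independent fields in disjoint
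balls with a change of measure. We absorb the whole harmonic part into the change of measure.
The cost is an explicit quadratic form, so no supremum has to be estimated.

\subsection{Organisation}
Section~\ref{sec:facts} lists the facts that we use. The fourth-moment inequality is proved in
Section~\ref{sec:heavy}, and Section~\ref{sec:local} compares clusters with their pieces inside
the ball. Section~\ref{sec:lower} treats the lower tail of $M_r$. The theorems are deduced in
Section~\ref{sec:final}. Appendix~\ref{sec:app} derives the estimates on $g$ and $g^r$ from
standard bounds on $\Z^3$.

\medskip
Constants $c,C\in(0,\infty)$ may vary between occurrences, while numbered constants are fixed.
They depend only on $\Lambda$ unless an argument is displayed, as in $C(\delta)$. The same
applies to the constants implicit in $\asymp$ and $O(\cdot)$. We write $\|\cdot\|_p$ for the
norm in $L^p(\P)$.

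\section{Setup and classical facts}\label{sec:facts}

This section contains all the outside input to Sections~\ref{sec:heavy}--\ref{sec:final},
apart from textbook facts on Gaussian vectors and random walks.

\subsection{The walk $X$}
We write $P_x$ and $E_x$ for the law and expectation of $X$ started at $x$. Let $H_A$ be the
entrance time in $A$, and let $\tau_r$ be the first time at which $X$ leaves $B_r$, by a jump
or by being killed. All functions vanish at the cemetery state. The set $\partial B_r$ is the
outer vertex boundary of $B_r$. The Dirichlet form of $X$ is
\[
 \cE(f,f')=\frac16\sum_{\{x,y\}}(f_x-f_y)(f'_x-f'_y)+N^{-2}\sum_xf_xf'_x,
 \qquad \cE(f)=\cE(f,f),
\]
where the first sum runs over the edges, counted with multiplicity if $h\le2$. For
$A\subset B_r$, the equilibrium measure $e^r_A$ is carried by $A$ and has mass $\capa^r(A)$, and
\begin{equation}\label{eq:pot}
 P_x(H_A<\tau_r)=\sum_yg^r(x,y)e^r_A(y),\qquad
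 \frac1{\capa^r(A)}=\min_\mu\sum_{x,y}\mu(x)g^r(x,y)\mu(y).
\end{equation}
Here $\mu$ ranges over probability measures on $A$. The same formulas hold for $g$ and $\capa$,
with $\tau_r$ replaced by $\infty$. Moreover, $\capa^r(A)$ is the minimum of $\cE(\chi)$ over
the functions $\chi$ equal to $1$ on $A$ and to $0$ outside $B_r$.

With $\log^\star u=1\vee\log u$, define
\[
 q_R(d)=\frac1{d\vee1}+\frac1h\log^\star\frac R{d\vee1},\qquad
 a_r=q_r(r)=\frac1r+\frac1h,\qquad b_r=\frac1{\capa(B_r)} .
\]
Note that $|B_r|\asymp r^2(r\wedge h)\asymp r^2/a_r$ and that $v_r=|B_r|\sqrt{b_r/g_0}$.

\begin{lemma}\label{lem:green}
Let $1\le\rho\le r\le4\Lambda N$ and $\delta\in(0,1)$, and let $x,y\in\Slab$ satisfy
$d=\|x-y\|\le2r$. Then
\begin{gather}
 g(x,y)\asymp q_N(d),\qquad g^r(x,y)\le Cq_r(d),\qquad
 \sum_{z\in B_{2r}}q_r(\|z\|)^2\le C|B_r|a_r^2,\label{eq:upper}\\
 |g(x,y)-b_r|\le Cq_r(d),\label{eq:flat}\\
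 g^r(x,y)\ge c(\delta)a_r\quad\text{if }x,y\in B_{(1-\delta)r},\label{eq:lower}\\
 b_r\asymp q_N(r),\qquad \capa^{2r}(B_r)\asymp1/a_r,\qquad
 \capa^{2r}(B_\rho)\le C/q_r(\rho).\label{eq:cap}
\end{gather}
\end{lemma}

Most of these estimates appear in~\cite{RZ}. We prove them all in Appendix~\ref{sec:app}.
They imply that
\begin{equation}\label{eq:K}
 \frac{b_r}{a_r}\asymp K_r\ge1\qquad\text{and}\qquad
 \frac1{|B_r|}\sum_{y\in B_r}\big(g(x,y)-b_r\big)^2\le Ca_r^2\quad\text{for all }x\in B_r .
\end{equation}
Thus (AntiCon) forces $g$ to be nearly constant on $B_r\times B_r$ in mean square.

\subsection{Sign clusters}
For a ball $U$, let $\psi^U$ be the cable-graph free field with zero values at the vertices
outside $U$, and put $\psi^{\Slab}=\varphi$. Each of these fields is the affine interpolation
of its vertex values plus independent Brownian bridges on the cables. (In~\cite{Zha} the
killing is encoded by a dangling cable at each vertex. These cables create no connections, so
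we omit them.) Almost surely, the minimum of $\varphi$ over each cable is non-zero. Hence
$M_r$ can equally be defined with $\{\varphi>0\}$.

The \emph{sign clusters} of a field $\psi$ are the connected components of $\{\psi\ne0\}$. We
use three of their properties.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Given $|\psi^U|$, the signs of $\psi^U$ on its sign clusters are independent
and uniform on $\{-1,1\}$; see \cite[Section 3]{Lup}.

\item\label{F2} If $U\subset U'$, the fields can be coupled so that $|\psi^U|\le|\psi^{U'}|$.
Indeed, $\frac12(\psi^U)^2$ is the occupation field of a Poisson ensemble of loops
\cite[Proposition 2.1]{Lup}, and this ensemble increases with $U$.

\item\label{F3} (Dynkin's isomorphism \cite{Dyn}, \cite[Theorem 8.1.3]{MR}, for the cable
diffusion of \cite[Section 2]{Lup}.) For $x,y\in\Slab$ and bounded measurable $F$,
\[
 \E\big[\varphi_x\varphi_yF(\tfrac12\varphi^2)\big]
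 =\int\E\big[F(\tfrac12\varphi^2+\ell)\big]\,d\widetilde P_{x,y}.
\]
Here $\widetilde P_{x,y}$ is $g(x,y)$ times the law of the diffusion started at $x$,
conditioned to hit $y$ and stopped at its last visit to $y$. The field $\ell$ is its total
local time, which is positive on every closed cable that the path crosses. The trace of the
path on $\Slab$ is governed by the measure
\[
 P_{x,y}=\int_0^\infty P_x\big(X_{[0,t]}\in\cdot\,,\ X_t=y\big)\,dt .
\]
\end{enumerate}

We also need two facts about jointly Gaussian centred variables $Y,Y'$ with correlation
$\varrho\ge0$. The first is the arcsine formula $\E[\sgn Y\sgn Y']=\frac2\pi\arcsin\varrho$.
The second is Gebelein's inequality~\cite{Geb}: if $f(Y)$ and $f(Y')$ are centred and square
integrable, then $\E[f(Y)f(Y')]\le\varrho\|f(Y)\|_2\|f(Y')\|_2$.

\section{Mass of the heaviest sign cluster}\label{sec:heavy}

The main result of this section is Proposition~\ref{pro:heavy}, which is the only source of
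large clusters in this article. We then convert mass into volume and treat the killed field.

Let $\psi=\psi^U$, with covariance $\Gamma$, and let $B\subset U$ be a ball. We write
$\av{\cdot}$ for the uniform average over $B$ or over $B\times B$, according to the number of
variables. The sign clusters of $\psi$ partition $B$ into sets $\sC$, which we call
\emph{clusters}, with signs $\varepsilon_\sC$. The \emph{mass} of $A\subset B$ is
\[
 m(A)=\frac1{|B|}\sum_{x\in A}|\psi_x| .
\]
Let $\sC_*$ be the cluster of largest mass, with ties broken by a deterministic rule. Set
\[
 V=\sum_\sC m(\sC)^2,\qquad s^2=\av\Gamma,\qquad
 \theta=\frac{\av\Gamma^2}{\av{\Gamma^2}}\in(0,1].
\]

\begin{proposition}\label{pro:heavy}
One has $\E[V]=s^2$, $\E[V^2]\le3s^4$ and
\begin{equation}\label{eq:heavy}
 \E\Big[\sum_{\sC\ne\sC_*}m(\sC)^2\Big]\le s^2\sqrt{1-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
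The variable $\xi=\av\psi=\sum_\sC\varepsilon_\sC m(\sC)$ is centred Gaussian with variance
$s^2$. Put $W=\sum_\sC m(\sC)^4\le V^2$. By \ref{F1}, the second and fourth moments of $\xi$
given $|\psi|$ are $V$ and $3V^2-2W$. Hence $\E[V]=s^2$ and $\E[V^2]+2\E[V^2-W]=3s^4$. This
gives $\E[V^2]\le3s^4$ and
\begin{equation}\label{eq:fourth}
 \E[V^2-W]=s^4-\tfrac12\var(V).
\end{equation}
We bound $\var(V)$ from below by testing $V$ against $Q=\av{\psi^2}$. Recall that
$\cov(Y^2,Y'^2)=2\cov(Y,Y')^2$ for centred jointly Gaussian variables. Since $Q$ is a function
of $|\psi|$,
\[
 \cov(V,Q)=\cov(\xi^2,Q)=2\av{\cov(\xi,\psi)^2}\ge2\av{\cov(\xi,\psi)}^2=2s^4,
 \qquad \var(Q)=2\av{\Gamma^2}.
\]
The Cauchy--Schwarz inequality yields $\var(V)\ge2\theta s^4$. By \eqref{eq:fourth},
$\E[V^2-W]\le(1-\theta)s^4$. Finally, $W\le m(\sC_*)^2V$, so
\[
 \big(V-m(\sC_*)^2\big)^2\le V\big(V-m(\sC_*)^2\big)\le V^2-W .
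\]
Now \eqref{eq:heavy} follows from Jensen's inequality.
\end{proof}

The next lemma lets us discard the vertices at which $|\psi|$ is unusually large or small.

\begin{lemma}\label{lem:weights}
For every measurable $f:[0,\infty)\to[0,\infty)$,
\[
 \E\bigg[\sum_\sC\Big(\frac1{|B|}\sum_{x\in\sC}f(|\psi_x|)\Big)^2\bigg]
 \le s^2\max_{x\in B}\frac{\E[f(|\psi_x|)^2]}{\Gamma(x,x)} .
\]
\end{lemma}

\begin{proof}
Let $\hat f(u)=f(|u|)\sgn u$. By \ref{F1}, the left-hand side is the average of
$\E[\hat f(\psi_x)\hat f(\psi_y)]$ over $x,y\in B$. By Gebelein's inequality, each term is at
most $\Gamma(x,y)$ times the maximum on the right.
\end{proof}

For $\psi=\varphi$ and $B=B_r$, we have $s^2\le Cb_r$ by \eqref{eq:K}. The choice $f=1$ then
gives the usual second-moment bound (cf.~\cite{DPR}),
\begin{equation}\label{eq:second}
 \E[M_r^2]\le Cv_r^2 .
\end{equation}

\begin{corollary}\label{cor:killed}
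There is $c_1>0$ with the following property. Let $1\le\rho\le\Lambda N$, and let $U$ be
$\Slab$ or a ball containing $B_\rho$. With probability at least $c_1$, the set
$\{\psi^U\ge0\}\cap\tB_\rho$ has a component with at least $c_1|B_\rho|\sqrt{a_\rho/g_0}$
vertices.
\end{corollary}

\begin{proof}
First take $U=B=B_\rho$, so that $\Gamma=g^\rho$. By \eqref{eq:lower} with $\delta=\frac12$ and
by \eqref{eq:upper}, we have $s^2\ge ca_\rho$ and $\av{\Gamma^2}\le Ca_\rho^2$. Thus
$\theta\ge c$, and Proposition~\ref{pro:heavy} gives
$\E[m(\sC_*)^2]\ge(1-\sqrt{1-\theta})s^2\ge cs^2$.

Let $m'$ be the mass of $\{x\in\sC_*:|\psi_x|\le L\sqrt{g_0}\}$. Apply Lemma~\ref{lem:weights}
with $f(u)=u\one\{u>L\sqrt{g_0}\}$. Since $\Gamma(x,x)\le g_0$, we get
\[
 \|m(\sC_*)-m'\|_2^2\le s^2\,\E[Z^2;|Z|>L].
\]
Hence $\|m'\|_2\ge cs$ if $L$ is a large enough constant. Also
$\E[m'^4]\le\E[V^2]\le3s^4$. By the Paley--Zygmund inequality, $m'\ge cs$ with probability at
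least $c$. On this event,
\[
 |\sC_*|\ge\frac{|B_\rho|\,m'}{L\sqrt{g_0}}\ge c|B_\rho|\sqrt{a_\rho/g_0}.
\]
The field vanishes on $\partial B_\rho$, so $\sC_*$ lies in one component of
$\{\psi\ne0\}\cap\tB_\rho$.

For general $U$, it follows from \ref{F2} that $\{\psi^U\ne0\}\cap\tB_\rho$ has a component of
this size with probability at least $c$. By the symmetry $\psi^U\mapsto-\psi^U$, asking for a
positive component costs at most a factor $2$.
\end{proof}

\begin{remark}
Proposition~\ref{pro:heavy} uses only \ref{F1} and Gaussianity, so it holds on any transient
weighted graph. On $\Z^3$, the proof of Corollary~\ref{cor:killed} produces a critical cluster
of volume $c\rho^{5/2}$ with positive probability, as in \cite{DPR,CD}. It does not cover
$\Z^4$ and $\Z^5$, where $\theta\to0$.
\end{remark}

\section{Comparison with local clusters}\label{sec:local}

In this section $\psi=\varphi$ and $B=B_r$. The components of $\{\varphi\ne0\}\cap\tB_r$
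partition $B$ into \emph{local clusters} $\sD$. This partition is a function of $|\varphi|$,
and it refines the partition into clusters. We show that the two are close when $K_r$ is large.

\begin{proposition}\label{pro:local}
For all $\delta\in(0,\frac14)$,
\begin{equation}\label{eq:local}
 \E\Big[\sum_\sC m(\sC)^2-\sum_\sD m(\sD)^2\Big]\le C\delta b_r+C(\delta)a_r .
\end{equation}
\end{proposition}

Set $T=\delta^3r^2$. Let $B'=B_{(1-\delta)r}$ if $\delta r>1$, and $B'=B$ otherwise. We call
$X_{[0,T]}$ \emph{good} if the walk is alive at time $T$ and its range $A$ satisfies
\[
 A\subset B'\qquad\text{and}\qquad\capa^{4r}(A)\ge\delta^3/a_r .
\]
Otherwise we call it \emph{bad}. For $A,A'\subset B$, a \emph{passage} is a piece of trajectory
that starts in $A$, ends in $A'$ and stays in $B$. Let $\zeta$ be the first time at which $X$
has completed a passage.

\begin{lemma}\label{lem:walk}\leavevmode
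\begin{enumerate}[label=(\roman*)]
\item $\sum_{x\in B}P_x(X_{[0,T]}\text{ is bad})\le C\delta|B|$.
\item If $A$ and $A'$ are ranges of good paths, then for all $x',y'\in B$,
\[
 E_{x'}\Big[\int_0^\zeta\one\{X_t=y'\}\,dt\Big]\le g^{4r}(x',y')+C(\delta)a_r .
\]
\end{enumerate}
\end{lemma}

We first deduce the proposition, and prove the lemma afterwards.

\begin{proof}[Proof of Proposition~\ref{pro:local}]
By \ref{F1}, the left-hand side of \eqref{eq:local} equals $\av u$, where
\[
 u(x,y)=\E[\varphi_x\varphi_y;\ x\text{ and }y\text{ lie in different local clusters}].
\]
By \ref{F3}, $u(x,y)$ is at most the $P_{x,y}$-measure of the paths whose edges inside $B$ do
not connect $x$ to $y$.

Cut each path of duration at least $2T$ into three pieces, the first and last of duration $T$.
By the Markov property and reversibility, the first piece and the reversed last piece are
independent walks $X$ and $X'$ started at $x$ and $y$. Given these, the middle piece is governed
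by $P_{X_T,X'_T}$, whose total mass is $g(X_T,X_T')$. If $X$ and $X'$ are good and the middle
piece contains a passage between their ranges, then the path connects $x$ to $y$ inside $B$.
Lemma~\ref{lem:walk}(ii) bounds the measure of the middle pieces with no passage. Therefore
\begin{align*}
 u(x,y)\le{}&\int_0^{2T}P_x(X_t=y)\,dt
 +E_x\otimes E_y\big[g(X_T,X'_T);\ X\text{ or }X'\text{ is bad}\big]\\
 &+E_x\otimes E_y\big[g^{4r}(X_T,X'_T);\ X_T,X'_T\in B\big]+C(\delta)a_r .
\end{align*}

We average over $x,y\in B$. The first term contributes at most $2T/|B|\le Ca_r$. For the second
term, note that for every $z\in\Slab$,
\[
 \sum_{y\in B}E_y[g(z,X'_T)]\le\sum_{y\in B}g(z,y)\le C|B|b_r .
\]
The last bound follows from \eqref{eq:K} if $z\in B$, and then for all $z$ by the strong Markov
property at $H_B$. By Lemma~\ref{lem:walk}(i) and the symmetry between $X$ and $X'$, the second
term contributes at most $C\delta b_r$. Finally, $\sum_xP_x(X_T=x')\le1$ for every $x'$. So the
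third term contributes at most $\av{g^{4r}}$, which is at most $Ca_r$ by \eqref{eq:upper}.
\end{proof}

The capacity of the range is estimated below through the energy of its occupation measure. This
is a standard device, used for instance in~\cite{RS}.

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
(i) The walk is killed before time $T$ with probability at most $T/N^2\le C\delta$. If
$\delta r\le1$, it jumps before time $T$ with probability at most $T\le\delta$. If $\delta r>1$,
counting in each horizontal layer gives $|B\setminus B_{(1-2\delta)r}|\le C\delta|B|$. In this
case, by Doob's inequality, a walk started in $B_{(1-2\delta)r}$ jumps out of $B'$ before time
$T$ with probability at most $T/(\delta r)^2=\delta$.

Now suppose that the walk is alive at time $T$ and that $A\subset B$. By \eqref{eq:upper},
$g^{4r}(z,z')\le Ca_rr/(\|z-z'\|\vee1)$ for $z,z'\in B$. Taking $\mu$ in \eqref{eq:pot} to be the
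normalised occupation measure gives
\[
 \frac1{\capa^{4r}(A)}\le\frac{Ca_rr}{T^2}\int_0^T\!\!\int_0^T
 \frac{dt\,dt'}{\|X_t-X_{t'}\|\vee1} .
\]
The horizontal projection of the unkilled walk has transition probabilities at most $C/t$ at
time $t$. Hence the integrand has mean at most $C|t-t'|^{-1/2}$, and the right-hand side has mean
at most $Ca_rr/\sqrt T=C\delta^{-3/2}a_r$. By Markov's inequality, it exceeds $\delta^{-3}a_r$
with probability at most $C\delta$.

(ii) Let $z\in\partial B_{2r}\subset B_{3r}$ and $z'\in A$. By \eqref{eq:pot}, \eqref{eq:lower}
and $\capa^r\ge\capa^{4r}$,
\[
 P_z(H_A<\tau_{4r})\ge ca_r\capa^{4r}(A)\ge c\delta^3,\qquad
 P_{z'}(H_{A'}<\tau_r)\ge c(\delta)a_r\capa^r(A')\ge c(\delta)\delta^3 .
\]
(If $\delta r\le1$, the bound $g^r\ge c(\delta)a_r$ holds on all of $B\times B$, because $B$ is
connected and has at most $C\delta^{-3}$ vertices.) The strong Markov property gives
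$P_z(\zeta<\tau_{4r})\ge p$ for some $p=p(\delta)>0$.

Let $\gamma(z)=E_z[\int_0^\zeta\one\{X_t=y'\}\,dt]\le g_0$ and
$\gamma^*=\max_{\partial B_{2r}}\gamma$. A walk started outside $B_{2r}$ visits $\partial B_{2r}$
before $B$, so $\gamma\le\gamma^*$ outside $B_{2r}$. By the strong Markov property at $\tau_{4r}$,
\begin{equation}\label{eq:renewal}
 \gamma(z)\le g^{4r}(z,y')+P_z(\zeta\ge\tau_{4r})\,\gamma^*,\qquad z\in B_{4r}.
\end{equation}
For $z\in\partial B_{2r}$ we have $\|z-y'\|\ge r$, hence $g^{4r}(z,y')\le Ca_r$. It follows that
$\gamma^*\le Ca_r+(1-p)\gamma^*$, that is, $\gamma^*\le Ca_r/p$. Now apply \eqref{eq:renewal}
with $z=x'$.
\end{proof}

\section{Lower tightness under (Con)}\label{sec:lower}

We now upgrade Corollary~\ref{cor:killed} to a polynomial bound on the lower tail of $M_r$. The
bound holds for every value of $K_r$, and it is useful when $K_r$ stays bounded.

\begin{proposition}\label{pro:tail}
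For all $t>0$, one has $\P(M_r<v_r/t)\le C(t\wedge r)^{-c/K_r}$.
\end{proposition}

\begin{proof}
Let $4\le k\le\sqrt r$, and set $R=r/k$, $\rho=r/k^2$ and $n=\lfloor k/3\rfloor$. For $0\le i<n$,
let $x_i=i\lfloor3R\rfloor e_1$ and $U_i=B(x_i,R)$. These balls lie in $B_r$, they are disjoint,
and no edge joins two of them. Let $\mathcal F$ be generated by the values of $\varphi$ at the
vertices outside $\bigcup_iU_i$, and put $\eta=\E[\varphi\,|\,\mathcal F]$. By the Markov
property, $\varphi=\psi^i+\eta$ on $U_i$ and its cables, where the fields $\psi^i$ have the laws
of $\psi^{U_i}$ and are independent of each other and of $\mathcal F$. The field $\eta$ is affine
on cables, and $\cE(\eta,f)=0$ for every $f$ supported in $U_i$.

Let $G_i$ be the event that $\{\varphi\ge0\}\cap(x_i+\tB_\rho)$ has a component with at least
$c_1|B_\rho|\sqrt{a_\rho/g_0}$ vertices. Put $\beta=\rho^{-1}+h^{-1}\log k$. By \eqref{eq:cap},
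there is a function $\chi^i$, equal to $1$ on $B(x_i,\rho)$ and to $0$ outside $B(x_i,R/2)$, such
that
\begin{equation}\label{eq:chi}
 \cE(\chi^i)\le C/\beta .
\end{equation}
On $x_i+\tB_\rho$, the field $\varphi$ is $\psi^i$ shifted by the affine interpolation of
$\chi^i\eta$. Put $J_i=\cE(\chi^i\eta)$. Given $\mathcal F$, the Cameron--Martin density of the
unshifted law with respect to the shifted law has second moment $e^{J_i}$. The Cauchy--Schwarz
inequality and Corollary~\ref{cor:killed} thus give $\P(G_i\,|\,\mathcal F)\ge c_1^2e^{-J_i}$.
With $J=n^{-1}\sum_iJ_i$, conditional independence and convexity yield
\begin{equation}\label{eq:none}
 \P\Big(\bigcap_iG_i^c\,\Big|\,\mathcal F\Big)\le\exp\Big(-c_1^2\sum_ie^{-J_i}\Big)
 \le\exp\big(-c_1^2ne^{-J}\big).
\end{equation}

It remains to bound $J$. Write $\chi=\chi^i$. We use the identity behind Caccioppoli's inequality,
\[
 (\chi_x\eta_x-\chi_y\eta_y)^2=(\eta_x-\eta_y)(\chi_x^2\eta_x-\chi_y^2\eta_y)
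 +\eta_x\eta_y(\chi_x-\chi_y)^2 .
\]
Since $\cE(\eta,\chi^2\eta)=0$, it shows that
\begin{equation}\label{eq:J}
 J_i=\frac16\sum_{\{x,y\}}\eta_x\eta_y(\chi_x-\chi_y)^2
 \le\frac16\sum_{\{x,y\}}\frac{\eta_x^2+\eta_y^2}2(\chi_x-\chi_y)^2 .
\end{equation}
As $R\ge4$, only vertices $x\in B(x_i,3R/4)$ contribute. Let $\tau$ be the exit time of $U_i$. For
such $x$, the estimates \eqref{eq:upper}, \eqref{eq:cap} and \eqref{eq:K}, together with
$a_r\le\beta$, give
\begin{equation}\label{eq:vareta}
 \var(\eta_x)=E_x[g(X_\tau,x)]\le Cq_N(R/4)\le C\big(\beta+q_N(r)\big)\le CK_r\beta .
\end{equation}
By \eqref{eq:chi}, \eqref{eq:J} and \eqref{eq:vareta}, $J$ is at most $C_1K_r$ times a convex
combination of squares of standard Gaussian variables, which need not be independent. By Jensen's
inequality,
\[
 \E\big[e^{J/(4C_1K_r)}\big]\le\E\big[e^{Z^2/4}\big]=\sqrt2 .
\]
We split according to whether $J\le\frac12\log k$ and use \eqref{eq:none} to obtain
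\[
 \P\Big(\bigcap_iG_i^c\Big)\le e^{-c\sqrt k}+\sqrt2\,k^{-1/(8C_1K_r)}\le Ck^{-c/K_r}.
\]

Since $|B_\rho|\ge ck^{-6}|B_r|$ and $a_\rho\ge a_r\ge cb_r/K_r$, we have shown that, for some
$c_2\le1$,
\[
 \P\big(M_r<c_2k^{-6}K_r^{-1/2}v_r\big)\le Ck^{-c/K_r}.
\]
After increasing $C$, this also holds for $0<k<4$. To conclude, choose $k$ with
$k^6=c_2K_r^{-1/2}(t\wedge r)$, and note that $k\le\sqrt r$ and $K_r^{1/K_r}\le e$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:limit}}\label{sec:final}

All statements under (AntiCon) follow from one approximation of $M_r$ in $L^2$, which also covers
bounded $r$. Let $\bar e$ be the equilibrium measure of $B_r$, normalised to have mass one, and set
$Y=\sum_x\bar e(x)\varphi_x$. By \eqref{eq:pot},
\begin{equation}\label{eq:Y}
 \cov(Y,\varphi_x)=\var(Y)=b_r\qquad\text{for all }x\in B_r .
\end{equation}
From now on we take $Z=Y/\sqrt{b_r}$, and we put $\hat\sigma=\sqrt{b_r/(g_0-b_r)}\in(0,\infty]$. The
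notation $o(\cdot)$ refers to the limit $K_r\to\infty$ and is uniform in all other parameters.

\begin{proposition}\label{pro:L2}
One has $\big\|M_r-|B_r|\,\vartheta_{\hat\sigma}(Z)\big\|_2=o(v_r)$.
\end{proposition}

\begin{proof}
We use the notation of Sections~\ref{sec:heavy} and~\ref{sec:local}, with $\psi=\varphi$ and
$B=B_r$. By \eqref{eq:K}, we have $a_r=o(b_r)$, $s^2=(1+o(1))b_r$ and $\theta=1-o(1)$.

We first show that one local cluster dominates. Let $\sD_*$ be the heaviest local cluster contained
in $\sC_*$. Then
\[
 m(\sC_*\setminus\sD_*)^2\le m(\sC_*)^2-m(\sC_*)m(\sD_*)
 \le m(\sC_*)^2-\sum_{\sD\subset\sC_*}m(\sD)^2
 \le\sum_\sC m(\sC)^2-\sum_\sD m(\sD)^2 .
\]
Since $\delta$ is arbitrary in Proposition~\ref{pro:local}, that proposition and
Proposition~\ref{pro:heavy} give
\begin{equation}\label{eq:rest}
 \E\Big[\sum_\sC m(\sC\setminus\sD_*)^2\Big]=o(b_r).
\end{equation}
Put $\Delta=(\sum_\sC|\sC\setminus\sD_*|^2)^{1/2}$. For every $\delta>0$,
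\[
 |\sC\setminus\sD_*|\le\frac{|B|}{\delta\sqrt{g_0}}\,m(\sC\setminus\sD_*)
 +\sum_{x\in\sC}\one\{|\varphi_x|\le\delta\sqrt{g_0}\}.
\]
By \eqref{eq:rest} and Lemma~\ref{lem:weights} with $f=\one_{[0,\delta\sqrt{g_0}]}$, we get
$\E[\Delta^2]\le\delta^{-2}o(v_r^2)+C\delta v_r^2$. Hence $\|\Delta\|_2=o(v_r)$.

Next we compare $M_r$ with $S=\sum_{x\in B}\sgn\varphi_x$. Let $S_*=\varepsilon_{\sC_*}|\sD_*|$.
Every local cluster other than $\sD_*$ has at most $\Delta$ vertices, so $|M_r-(S_*)_+|\le\Delta$.
Moreover, $S-S_*=\sum_\sC\varepsilon_\sC|\sC\setminus\sD_*|$, so $\|S-S_*\|_2=\|\Delta\|_2$ by
\ref{F1}. Therefore
\begin{equation}\label{eq:MS}
 \|M_r-S_+\|_2\le2\|\Delta\|_2=o(v_r).
\end{equation}

Finally we approximate $S$. By \eqref{eq:Y}, each $\varphi_x-Y$ with $x\in B$ is independent of $Y$
and has variance $g_0-b_r$. Hence $\E[S\,|\,Y]=|B|(2\Phi(\hat\sigma Z)-1)$, with $\sgn Z$ in place of
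the bracket if $\hat\sigma=\infty$. Two copies of $\varphi_x$ that are independent given $Y$ have
correlation $b_r/g_0$. The arcsine formula thus gives
\[
 \big\|S-\E[S\,|\,Y]\big\|_2^2=\E[S^2]-\E\big[\E[S\,|\,Y]^2\big]
 =\frac2\pi|B|^2\Big\langle\arcsin\frac g{g_0}-\arcsin\frac{b_r}{g_0}\Big\rangle .
\]
For $\alpha,\alpha'\in[0,\frac\pi2]$, we have $\sin|\alpha-\alpha'|\le\sin(\alpha+\alpha')$, and so
\[
 \tfrac2\pi|\alpha-\alpha'|\le\big(\sin|\alpha-\alpha'|\,\sin(\alpha+\alpha')\big)^{1/2}
 =|\sin^2\alpha-\sin^2\alpha'|^{1/2}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:K}, it follows that
\[
 \big\|S-\E[S\,|\,Y]\big\|_2^2\le\frac{|B|^2}{g_0}\av{|g-b_r|}^{1/2}\av{g+b_r}^{1/2}
 \le\frac{C|B|^2\sqrt{a_rb_r}}{g_0}=o(v_r^2).
\]
Taking positive parts and using \eqref{eq:MS} completes the proof.
\end{proof}

As in \cite[Section 7]{Zha}, $\E[\vartheta_\sigma(Z)]$ is the standard Gaussian measure of a planar
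sector of angle $2\arctan\sigma$, so it equals $\pi^{-1}\arctan\sigma$. Also
$\arctan\hat\sigma=\arcsin\sqrt{b_r/g_0}\asymp v_r/|B_r|$. Proposition~\ref{pro:L2} and
\eqref{eq:second} therefore give
\begin{equation}\label{eq:approx}
 \E[M_r]=(1+o(1))\frac{|B_r|}\pi\arctan\hat\sigma,\qquad
 \|\oM_r-\Theta\|_2=o(1),\quad\text{where }\Theta=\frac{\pi\,\vartheta_{\hat\sigma}(Z)}{\arctan\hat\sigma}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:mean} and Theorem~\ref{thm:main}]
The upper bound in \eqref{eq:mean} follows from \eqref{eq:second}. The lower bound follows from
\eqref{eq:approx} if $K_r$ exceeds a large constant. Otherwise $a_r\ge cb_r$, and it follows from
Corollary~\ref{cor:killed} with $U=\Slab$ and $\rho=r$.

In both parts of the theorem we use Markov's inequality in the form $\P(\oM_r>t)\le1/t$. For (i),
the bound $\E[M_r]\le Cv_r$ and Proposition~\ref{pro:tail} give
\[
 \P(\oM_r<t^{-1})\le C(t\wedge r)^{-c/K},\qquad t\ge1,
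\]
where we may assume $c\le1$. If $t\le L\,\E[M_r]\le CLr^3$, then $t\wedge r\ge(t/(CL))^{1/3}$, and
\eqref{eq:tight} follows.

For (ii), note that $\Theta=0$ on $\{Z\le0\}$. For $z>0$ we have
$\vartheta_\sigma(z)\asymp(\sigma z)\wedge1\ge(\sigma\wedge1)(z\wedge1)$, while
$\arctan\sigma\asymp\sigma\wedge1$. Hence $\Theta\ge c(Z\wedge1)$ on $\{Z>0\}$. By
\eqref{eq:approx}, for every fixed $t\ge1$,
\[
 \frac12\le\liminf_N\P(\oM_r<t^{-1})\le\limsup_N\P(\oM_r<t^{-1})
 \le\limsup_N\P(\Theta<2t^{-1})\le\frac12+\frac Ct .
\]
Together with $\P(\oM_r>t)\le1/t$, this gives all four limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We first check that $\hat\sigma\sim\sigma_{N,r}$. By \eqref{eq:flat}, $g(0,\cdot)=b_r+O(a_r)$ on
$\partial B_r$. The same holds at $re_1$, since $g(0,\cdot)$ is affine on cables. In particular,
$g(0,re_1)\sim b_r$. The walk is killed before reaching $\partial B_r$ with probability at most
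$Cr^2/N^2$, and $b_rr^2/N^2\le Ca_r$ by \eqref{eq:cap}. Hence
\[
 g_0-g^r(0,0)=E_0[g(X_{\tau_r},0)]=b_r+O(a_r).
\]
By \eqref{eq:cap}, $g^r(0,0)=1/\capa^r(B_1)\ge c(1+h^{-1}\log r)$ for $r\ge2$. Thus
$a_r/g^r(0,0)\le C/\log r\to0$. It follows that $g_0-b_r\sim g^r(0,0)$, and so
$\hat\sigma\sim\sigma_{N,r}$.

The asymptotics of $\E[M_r]$ now follow from \eqref{eq:approx}. Since
$v_r\le(1\wedge\hat\sigma)|B_r|$, the error in Proposition~\ref{pro:L2} is negligible under both
normalisations. It remains to observe that, for every $z$,
$\vartheta_{\hat\sigma}(z)\to\vartheta_\sigma(z)$ if $\sigma\in(0,\infty]$, and
$\vartheta_{\hat\sigma}(z)/\hat\sigma\to\sqrt{2/\pi}\,z_+$ if $\sigma=0$.
\end{proof}

\appendix
\section{Estimates for $g$ and $g^r$}\label{sec:app}

Let $\hat p_t$ and $p_t$ be the transition kernels of the unkilled walks on $\Z^3$ and on $\Slab$.
We use three standard consequences of the Gaussian heat kernel bounds on $\Z^3$; see \cite{Bar,LL}.

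\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} For $R\ge1$ and $z\in\Z^3$,
\[
 \frac{ce^{-C|z|/R}}{|z|\vee1}\le\int_0^\infty e^{-t/R^2}\hat p_t(0,z)\,dt
 \le\frac{Ce^{-c|z|/R}}{|z|\vee1}.
\]
\item\label{Z2} For $t>0$, $p_t(x,y)\le p_t(0,0)\le Ct^{-1}(t^{-1/2}+h^{-1})$.
\item\label{Z3} Let $r\ge1$, $r^2\le t\le2r^2$ and $|z|,|z'|<(1-\delta)r$. With probability at least
$c(\delta)r^{-3}$, the walk on $\Z^3$ started at $z$ is at $z'$ at time $t$ and has not left
$\{|\cdot|<r\}$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
We start with \eqref{eq:upper}. Let $G_R=\int_0^\infty e^{-t/R^2}p_t\,dt$, so that $g=G_N$. The
preimages of $y-x$ in $\Z^3$ have norms comparable to $d+|j|h$, $j\in\Z$. Summing \ref{Z1} over them
and comparing the sum with an integral gives $G_R(x,y)\asymp q_R(d)$ for $d\le8\Lambda R$. This proves
the first estimate, and also
\begin{equation}\label{eq:short}
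 \int_0^{r^2}p_t(x,y)\,dt\le eG_r(x,y)\le Cq_r(d).
\end{equation}
By the Markov property and \ref{Z2}, the times $t\ge r^2$ contribute at most
$p_{r^2}(0,0)E_x[\tau_r]\le Ca_r\le Cq_r(d)$ to $g^r(x,y)$. This proves the second estimate. For the
third, a decomposition into dyadic annuli bounds the sum by
\[
 C\sum_{j\ge0:\,2^j\le4r}4^j(2^j\wedge h)\Big(4^{-j}+h^{-2}\log^\star(r/2^j)^2\Big)
 \le C\big(r+|B_r|h^{-2}\big)\le C|B_r|a_r^2 .
\]

We turn to \eqref{eq:flat}. View the dual group of $\Slab$ as a subset of $[-\pi,\pi]^3$, with
normalised Haar measure $d\omega$, and put $\lambda(\omega)=1-\frac13\sum_i\cos\omega_i\ge c|\omega|^2$.
If $z$ is a shortest preimage of $y-x$, then
\[
 0\le p_t(0,0)-p_t(x,y)=\int\big(1-\cos(\omega\cdot z)\big)e^{-t\lambda(\omega)}\,d\omega
 \le\frac{Cd^2}t\,p_{t/2}(0,0).
\]
By \ref{Z2}, the integral of the right-hand side over $t\ge r^2$ is at most $Ca_r$. Together with
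\eqref{eq:short}, this gives
\[
 |g(x,y)-b'|\le Cq_r(d),\qquad\text{where }b'=\int_{r^2}^\infty e^{-t/N^2}p_t(0,0)\,dt .
\]
If $\bar e$ is the normalised equilibrium measure of $B_r$, then $b_r=\sum_x\bar e(x)g(x,y)$ for every
$y\in B_r$. Averaging over $y$ and using the third estimate in \eqref{eq:upper} yields
$|b_r-b'|\le Ca_r$, and \eqref{eq:flat} follows.

For \eqref{eq:lower}, note that $y$ has at least $1+\lfloor\delta r/(2h)\rfloor\ge c(\delta)ra_r$
preimages of norm less than $(1-\delta/2)r$. Sum \ref{Z3}, with $\delta/2$ in place of $\delta$, over
these preimages, and integrate over $t\in[r^2,2r^2]$. The killing costs only a factor
$e^{-2r^2/N^2}\ge c$.

It remains to prove \eqref{eq:cap}. We have $b_r\ge\min_{B_r\times B_r}g\ge cq_N(r)$, and
\eqref{eq:flat} gives $b_r\le g(0,\lfloor r\rfloor e_1)+Ca_r\le Cq_N(r)$. Taking $\mu$ uniform on $B_r$
in \eqref{eq:pot} and using the upper bound on the killed Green's function shows that
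$\capa^{2r}(B_r)\ge c/a_r$. Finally, the functions
\[
 z\mapsto1\wedge\Big(2-\frac{\|z\|}\rho\Big)_+\qquad\text{and}\qquad
 z\mapsto1\wedge\Big(\frac{\log(2r/\|z\|)}{\log(2r/\rho)}\Big)_+
\]
equal $1$ on $B_\rho$ and vanish outside $B_{2r}$. Since $r\le4\Lambda N$, their energies are at most
$C\rho$ and $Ch/\log(2r/\rho)$ respectively. The better of the two gives
$\capa^{2r}(B_\rho)\le C/q_r(\rho)$, and the case $\rho=r$ gives $\capa^{2r}(B_r)\le C/a_r$.
\end{proof}

\end{document}
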